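\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}

\def\Real{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\f{\mathfrak{f}}
\def\k{\mathfrak{k}}
\def\n{\mathfrak{n}}
\def\q{\mathfrak{q}}
\def\so{\mathfrak{so}}
\def\sl{\mathfrak{sl}}
\def\gl{\mathfrak{gl}}
\def\co{\mathfrak{co}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}
\def\D{\mathcal{D}}
\def\W{\mathcal{W}}
\def\Q{\mathcal{Q}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Holonomy of Einstein manifolds: obstructions and metrics]{Holonomy algebras of Einstein pseudo-Riemannian manifolds: obstructions and metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

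\subjclass{53C29; 53C50; 53C25}

\begin{abstract}
We determine, in every signature, exactly which Lie algebras are holonomy algebras of Einstein not Ricci-flat pseudo-Riemannian manifolds. Galaev gave a list containing all of them and realized its members for index at most two. We prove that a member of the list is a holonomy algebra if and only if it satisfies two explicit conditions, and we construct a real-analytic metric whenever it does. The conditions always hold for index at most five. They first fail in signature $(6,6)$.

\medskip
\noindent{\bf Keywords:} holonomy algebra; Einstein pseudo-Riemannian manifold; Berger algebra; Walker metric.
\end{abstract}

\maketitle

\section{Introduction}

A holonomy classification has two parts: one finds the algebras allowed by the first Bianchi identity, called Berger algebras, and one decides which of them come from metrics. Both parts are complete for irreducible algebras \cite{Ber,Bryant} and in the Lorentzian signature \cite{Leistner,Galmetr}. The second part can change the answer. In \cite{GalLK} Galaev found Berger subalgebras of $\mathfrak u(1,n+1)$ that are not holonomy algebras.

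For Einstein not Ricci-flat manifolds of arbitrary signature, the first part was carried out by Galaev \cite{Gal}. Their holonomy algebras are block triangular with known diagonal blocks. Metrics realizing these algebras were constructed for index one in \cite{GalEin} and for index two in \cite{Gal}. The other signatures were left as an open problem in \cite[Section 10]{Gal}, together with a proposed construction for all algebras of the list.

In this paper we solve that problem. The list turns out to be too large, although all its members are Berger algebras of Einstein type. We attach a finite partially ordered set to each member, and Theorem \ref{th main} reads off from this set whether the algebra occurs. The obstructions come from the second Bianchi identity and Kostant's theorem on Lie algebra cohomology.

Our metrics combine several earlier ideas. One is the Einstein metric on the bundle of Weyl structures, due to Dunajski and Mettler \cite{DM} for projective structures (see also \cite{CGGV}) and to \v Cap and Mettler \cite{CM} in general. Another is the perturbation of a product metric by solutions of a linear equation, used in \cite{GalEin,Gal}. A third is the classical Kaluza--Klein coupling of a Killing field to a gauge potential. We show that these constructions can be superposed along the partial order, and that together they give every algebra which is not obstructed.

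\section{Background}\label{sec back}

Throughout, \emph{Einstein} means $\Ric=\Lambda g$ with $\Lambda\neq0$. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R(X,Y,Z,W)=g(R(X,Y)Z,W)$ and $\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$. The metric identifies vectors with covectors and skew endomorphisms with bivectors.

Consider a decomposition
$$\Real^{p,q}=\Real^{m_1}\oplus\dots\oplus\Real^{m_k}\oplus L\oplus\Real^{m_k*}\oplus\dots\oplus\Real^{m_1*},\qquad L=L_1\oplus\dots\oplus L_t,$$
where $\Real^{m_i}$ and $\Real^{m_i*}$ are isotropic and dual to each other, and the spaces $\Real^{m_i}\oplus\Real^{m_i*}$ and $L_\alpha$ are non-degenerate and mutually orthogonal. We call a subalgebra $\g\subset\so(p,q)$ \emph{triangular} if, for such a decomposition,
$$\g=\g_0\ltimes\n,\qquad \g_0=\f_1\oplus\dots\oplus\f_k\oplus\h_1\oplus\dots\oplus\h_t,$$
where
\begin{itemize}
\item $\h_\alpha\subset\so(L_\alpha)$ is an irreducible holonomy algebra of an Einstein manifold;
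\item $\f_i\subset\gl(m_i,\Real)$ is the degree zero part of a real simple $|1|$-graded Lie algebra, acting on the degree one part (these are the algebras of \cite[Table 1]{Gal});
\item $\n$ is a $\g_0$-invariant subalgebra of strictly block upper triangular matrices, $L$ being counted as one block.
\end{itemize}
Together with the Wu theorem \cite{Wu}, the main result of \cite{Gal} gives the following.

\begin{theoremA}[{\cite[Theorem 1]{Gal}}]
The holonomy algebra of an Einstein manifold is triangular.
\end{theoremA}

By Berger's lists, each $\f_i$ and each $\h_\alpha$ is the holonomy algebra of an Einstein symmetric space \cite[Sections 3 and 4]{Gal}. Rescaling and duality allow any $\Lambda\ne0$.

From now on we complexify, keeping the notation. The $\g_0$-module $T=\Real^{p,q}\otimes\Co$ is a sum of pairwise non-isomorphic irreducible modules,
$$T=\bigoplus_{x\in I}V_x .$$
Define the indices $-x$ and $\bar x$ by $V_{-x}\simeq V_x^*$ and $V_{\bar x}=\overline{V_x}$. Call the sets $\{x,-x\}$ \emph{blocks}. The algebra $\g_0$ is a sum of ideals $\f_x=\f_{-x}$, one for each block, and $\f_x$ acts only on $V_x+V_{-x}$.

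If $a\neq-a$, the space $V=V_a$ is isotropic and we call $a$ \emph{isotropic}. This includes the two summands of a K\"ahlerian $L_\alpha$, for which $\bar a=-a$. For isotropic $a$ we write $V^*=V_{-a}$ and $\f=\f_a$. Then $\k=V^*\oplus\f\oplus V$ is a complex simple graded Lie algebra, and $(\f,V)$ is in Table~\ref{tab}. We call $a$ \emph{projective} if $\f=\gl(V)$. The last column of the table defines a submodule $\K_a\subset\wedge^2V_a$.

\begin{table}[h]
\caption{The modules $\K_a$}\label{tab}
\begin{tabular}{|c|c|c|c|}\hline
$\f$&$V$&restriction&$\K_a$\\ \hline
$\gl(m)$&$\Co^m$&$m\ge1$&$\wedge^2V$\\
$\Co\oplus\so(m)$&$\Co^m$&$m\ge3$&$\wedge^2V$\\
$\Co\oplus\sl(m)\oplus\sl(2)$&$\Co^m\otimes\Co^2$&$m\ge3$&$\odot^2\Co^m\otimes\wedge^2\Co^2$\\
$\Co\oplus\sl(m)\oplus\sl(l)$&$\Co^m\otimes\Co^l$&$m\ge l\ge3$&$0$\\
$\gl(m)$&$\odot^2\Co^m$&$m\ge3$&$0$\\
$\gl(m)$&$\wedge^2\Co^m$&$m\ge5$&$0$\\
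$\Co\oplus\so(10)$&$\Co^{16}$&&$0$\\
$\Co\oplus E_6$&$\Co^{27}$&&$0$\\ \hline
\end{tabular}
\end{table}

The module $\wedge^2V$ is zero or irreducible unless $V=E\otimes E'$ with $\dim E,\dim E'\geq2$, a case which includes $\Co\oplus\so(4)$. In that case it has two non-isomorphic summands, $\odot^2E\otimes\wedge^2E'$ and $\wedge^2E\otimes\odot^2E'$.

The letters $v,v'$ denote vectors in $V$, the letters $q,q'$ denote vectors in $V^*$, and $v_j,q_j$ are dual bases. Let $J_a\in\f$ be the identity on $V$. We normalize the bracket of $\k$ by $\tr_V[q,v]=\Lambda g(v,q)$, so that $\sum_j[q_j,v_j]=\Lambda J_a$.

Regard $\wedge^rV\otimes\k$ as the space of $r$-cochains of the abelian algebra $V^*$, with differential $\partial$, and put $\partial^*\varphi=\sum_j[v_j,\varphi(q_j,\dots)]$. We need three consequences of Kostant's theorem \cite{Kos}; see \cite[Sections 3.3 and 4.1]{CS}.
\begin{itemize}
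\item[(K1)] If $\partial^*\partial\varphi=0$, then $\partial\varphi=0$.
\item[(K2)] Let $a$ be non-projective. Then $\partial$ is injective on $V\otimes V$, and its kernel on $V\otimes\f$ consists of the maps $q\mapsto[q,v]$. Such a map is determined by its trace. The same holds with $V$ and $V^*$ interchanged.
\item[(K3)] If $\varphi\in\wedge^2V\otimes(\f\oplus V)$ and $\partial\varphi=\partial^*\varphi=0$, then $\varphi\in\K_a\otimes\k$.
\end{itemize}

Define $\sigma\in\operatorname{End}(V\otimes V)$ by $\sigma(v\otimes v')(q,q')=g([[q,v],v'],q')$. This expression is symmetric in $v,v'$ and in $q,q'$. The Jacobi identity gives
\begin{equation}\label{box}
\partial^*\partial=\sigma-\Lambda\ \text{ on }V\otimes V,\qquad
\partial^*\partial=\sigma_{13}+\sigma_{23}-\Lambda\ \text{ on }\wedge^2V\otimes V,
\end{equation}
where the subscripts indicate the factors on which $\sigma$ acts.

\section{The classification}

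Let $\g$ be triangular. Write $x\preceq y$ if $V_x$ lies in the $\g$-submodule generated by $V_y$. This is a partial order on $I$. It is preserved by $x\mapsto\bar x$ and reversed by $x\mapsto-x$. Write $x\lessdot y$ if $x\prec y$ and no index lies strictly between them. We call $a$ \emph{deep} if $a\prec x\prec-a$ for some $x$. An index below a deep index is deep, and so is an index below both $x$ and $-x$. Put $\C_a=\n\cap\wedge^2V_a$.

The modules $V_x\wedge V_y$, $x\neq\pm y$, are irreducible and pairwise non-isomorphic. For $x\prec y\prec z$ we have $[V_x\wedge V_{-y},V_y\wedge V_{-z}]=V_x\wedge V_{-z}$ provided both factors are non-zero, and a factor $\wedge^2V_a$ may be replaced here by any non-zero submodule. It follows that
\begin{equation}\label{n}
\n=\sum_{x\prec y,\ x\neq-y}V_x\wedge V_{-y}\ \oplus\ \bigoplus_{a\ne-a}\C_a .
\end{equation}
If $a$ is deep, then $\C_a=\wedge^2V_a$. If $a$ is not deep, then $\C_a\ne0$ exactly when $a\prec-a$.

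\begin{theorem}\label{th main}
Let $\g\subset\so(p,q)$ be triangular and let $\Lambda\neq0$. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\g$ is the holonomy algebra of a smooth Einstein not Ricci-flat manifold.
\item[(ii)] $\g$ is the holonomy algebra of a real-analytic metric with $\Ric=\Lambda g$.
\item[(iii)] The following two conditions hold.
\begin{itemize}
\item[(A)] If $a\neq b$ are minimal and not deep, and $a\lessdot-b$, then $a$ or $b$ is projective.
\item[(B)] If $a$ is isotropic and not deep, then either $\C_a\subset\K_a$, or $a$ is not minimal and $\C_a=\wedge^2V_a$.
\end{itemize}
\end{itemize}
\end{theorem}

By Theorem A, the holonomy algebras of Einstein not Ricci-flat manifolds are therefore exactly the triangular algebras satisfying (A) and (B). We prove (i)$\Rightarrow$(iii) in Section \ref{sec obs} and (iii)$\Rightarrow$(ii) in Section \ref{sec con}.

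\section{Some lemmas}

Consider a metric with holonomy algebra contained in a triangular algebra $\g$. We use local frames of the complexified $\g$-structure, so that tangent vectors are elements of $T$. Let $R^a$ be the $\f_a$-component of $R$. For isotropic $a$ put $\rho_a=\tr_{V_a}R^a$. This 2-form is closed, being the curvature of a line bundle.

\begin{lem}\label{lem R}
Let $X\in V_x$, $Y\in V_y$, $Z\in V_z$ and $W\in V_w$.
\begin{itemize}
\item[(a)] $R(X,Y)=0$ unless $-x\preceq y$.
\item[(b)] $R(X,Y,Z,W)=0$ unless $-x\preceq z$ and $-y\preceq w$, or $-x\preceq w$ and $-y\preceq z$. In particular, $R^a(X,Y)=0$ unless one of $x,y$ is $\succeq a$ and the other is $\succeq-a$.
\item[(c)] If $\Ric=\Lambda g$, then $\rho_a=\sum_jR(v_j,q_j)$ belongs to $\Lambda J_a+\n$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from the pair symmetry of $R$, and (b) follows from (a) and the first Bianchi identity. Pair symmetry also gives the formula for $\rho_a$. By (b), $\rho_a$ has no $\f_x$-component for $x\neq\pm a$. By (a), only $X\in V_a$ contributes to $\Ric(q,v)=\tr(X\mapsto R(X,q)v)$. By (b), $R^a(v',q)v=R^a(v,q)v'$. Hence $\rho_a(v,q)=\Ric(q,v)=\Lambda g(v,q)$.
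\end{proof}

\begin{lem}\label{lem conj}
Let $\g_0\ltimes\n$ be a Lie algebra with $\n$ nilpotent, and let $J$ be a central element of $\g_0$ acting diagonalizably on $\n$. Every element of $J+\n$ is conjugate to one commuting with $J$, by an element of $\exp\n$ depending polynomially on it. If $J$ acts invertibly on $\n$, then every subalgebra projecting onto $\g_0$ is conjugate under $\exp\n$ to some $\g_0\ltimes\n'$ with $\n'\subset\n$.
\end{lem}

\begin{proof}
Remove the components of non-zero weight successively along the lower central series of $\n$. For the second claim, conjugate the subalgebra so that it contains $J$, and decompose it into eigenspaces of $J$.
\end{proof}

\begin{lem}\label{lem Gr}
Let $V=E\otimes E'$ with $\dim E,\dim E'\ge2$, and let $\C$ be one of the two summands of $\wedge^2V$. Let $A\in\operatorname{End}V^*$. If $\partial(q\mapsto[v,Aq])\in\C\otimes V^*$ for all $v$, then $A$ is scalar.
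\end{lem}

\begin{proof}
The hypothesis says that the 2-form $s(Aq,q')-s(Aq',q)$ lies in $\C$ for every $s$ in the image of $\sigma$. The operator $\sigma$ sends $(e_1\otimes e_1')\otimes(e_2\otimes e_2')$ to a non-zero multiple of $(e_1\otimes e_2')\odot(e_2\otimes e_1')$. So its image is $\odot^2V$, and $A^tv\wedge v\in\C$ for all $v$.

We may assume that $\C=\wedge^2E\otimes\odot^2E'$. Write $v=\sum e_i\otimes e'_i$ and $A^tv=\sum\tilde e_i\otimes e'_i$, where $e_i'$ is a basis of $E'$. Then $e_i\tilde e_j=e_j\tilde e_i$ in $\odot^2E$. If $e_1$ and $e_2$ are independent, this forces $\tilde e_i=\lambda e_i$ for all $i$. Thus a generic vector is an eigenvector of $A^t$.
\end{proof}

\section{The obstructions}\label{sec obs}

{\bf Proof of Theorem \ref{th main}, (i)$\Rightarrow$(iii).}
Let $\g$ be the holonomy algebra of an Einstein manifold, which we may assume simply connected. Suppose that (iii) fails. There are three cases.
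\begin{itemize}
\item[I.] Condition (A) fails for $a,b$. Put $\q=V_a\wedge V_b$.
\item[II.] Condition (B) fails for a minimal $a$. Put $b=a$, and let $\q\subset\C_a$ be an irreducible submodule not contained in $\K_a$.
\item[III.] Condition (B) fails for a non-minimal $a$. Then $V_a=E\otimes E'$, and $\C_a$ is one summand of $\wedge^2V_a$, with $\C_a\cap\K_a=0$. Put $b=a$ and $\q=\C_a$.
\end{itemize}
In each case $a\lessdot-b$, and $a,b$ are neither deep nor projective. The sum $\n'$ of the other irreducible summands of $\n$ contains $[\n,\n]$. Hence it is an ideal, and $\g/\n'=\g_0\ltimes\q$. Let $U$ be the sum of the $V_x$ with $x\prec-a$ or $x\prec-b$. It is invariant and isotropic, and it contains $V_a$ and $V_b$. The space $U^\perp$ is the sum of the $V_x$ with $x\not\succ a$ and $x\not\succ b$.

By Lemmas \ref{lem R} and \ref{lem conj}, there are local frames in which $\rho=\rho_a$ commutes with $J_a$. Fix such a frame. Let $S$ and $\Theta$ be the $\q$-components of the connection form and of the curvature, and let $R^0$ be the $\g_0$-component of the curvature. Then
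\begin{equation}\label{S}
\rho\equiv\Lambda J_a,\qquad\nabla\rho\equiv-\Lambda[J_a,S]\pmod{\n'},
\end{equation}
and $J_a$ acts on $\q$ as a non-zero scalar. We will show that $S=0$. Then $\rho$ is a parallel section of the bundle with fibre $\g/\n'$, so the holonomy algebra annihilates it. This contradicts $[\q,J_a]\ne0$.

Let $Y\in V_y$. Since $R(v,v')=0$, the first Bianchi identity shows that $v\mapsto R^a(v,Y)$ is $\partial$-closed. The map $q\mapsto R^a(Y,q)$ is $\partial$-closed if $y\not\succeq-a$. The traces of these maps are values of $\rho$. So (K2) and the choice of the frame give
\begin{equation}\label{Ra}
\begin{gathered}
R^a(v,q)=[q,v],\qquad R^a(v,Y)=0\quad(y\ne-a),\\
R^a(Y,q)=0\quad(y\neq a,\ y\not\succeq-a).
\end{gathered}
\end{equation}
Likewise $R^b(v,q)=[q,v]$ for $v\in V_b$ and $q\in V_{-b}$.

\begin{lem}\label{lem Theta}
$\Theta(X,\cdot)=0$ for all $X\in U^\perp$.
\end{lem}

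\begin{proof}
The value $\Theta(X,Y)$ is determined by the numbers $R(X,Y,q,q')$ with $q\in V_{-a}$ and $q'\in V_{-b}$. By Lemma \ref{lem R} it suffices to consider $X\in V_a$, $Y\in V_y$ with $y\succeq-a$, and the same with $a$ and $b$ interchanged. In cases I and II this means $y=-a$. Note also that in the sum
\begin{equation}\label{Ricqq}
0=\Ric(q,q')=\sum_iR(e_i,q,q',e^i)
\end{equation}
over dual bases of $T$, only the $e_i\in V_x$ with $a\preceq x\preceq-b$ contribute. These indices are $x=a$ and $x=-b$.

\emph{Case I.} By \eqref{Ra}, $R^a(q,q')=0$. This gives $\Theta(V_a,\cdot)=0$, and it shows that the terms with $x=a$ in \eqref{Ricqq} vanish. Since $a\not\preceq b$, the map $q'\mapsto R^b(q,q')$ is $\partial$-closed. So it equals $q'\mapsto[q',w]$ for some $w\in V_b$. The remaining terms of \eqref{Ricqq} add up to $\Lambda g(w,q')$. Hence $w=0$ and $\Theta(V_b,\cdot)=0$.

\emph{Cases II and III.} Let $\kappa\in\wedge^2V\otimes\f$ be the restriction of $R^a$ to $V^*$. The first Bianchi identity gives $\partial\kappa=0$. Put $r(q,q')=\tr(q''\mapsto\kappa(q'',q)q')=g(\partial^*\kappa(q),q')$. The symmetric part of $r$ vanishes by \eqref{Ricqq}. The skew part is a multiple of $\rho(q,q')$, which is zero. By (K3) and pair symmetry,
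$$\kappa\in(\K_a\cap\C_a)\otimes\f .$$
Hence $\Theta(v,q)=0$. This settles case II. In case III it gives $\kappa=0$.

\emph{Case III.} It remains to prove that $R(Y,v,q,q')=0$ for $Y\in V_y$, $y\succ-a$. Let $D\subset U$ be the sum of the $V_c$ with $c\prec a$. Let $\theta_+$ and $\theta_-$ be the $V$- and $V^*$-components of the soldering form, and let $\omega_0$ be the $\f$-component of the connection form. Denote by $K=K_-+K_0+K_+$ the curvature of the $\k$-valued form $\theta_-+\omega_0+\theta_+$. Its Bianchi identity is
\begin{equation}\label{BK}
\sum_{\rm cyclic}\Big((\nabla_{X_1}K)(X_2,X_3)+[\theta_-X_1+\theta_+X_1,K(X_2,X_3)]\Big)=0,
\end{equation}
where $\nabla$ acts on the values through $\omega_0$.

We have $K_0=R^a+[\theta_+\wedge\theta_-]$. By Lemma \ref{lem R}, \eqref{Ra} and $\kappa=0$, the form $K_0$ lies in $(D\wedge U)\otimes\f$. Since the torsion is zero, $K_-$ vanishes on $D^\perp\times D^\perp$. For $X\in U^\perp$, the $\f$-part of \eqref{BK} on $(v,X,Y)$ reads
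$$[v,K_-(X,Y)]=[\theta_+X,K_-(v,Y)].$$
This gives $K_-(X,Y)=0$: directly if $\theta_+X=0$, and by (K2) if $X\in V$. Thus $K_-\in(D\wedge U)\otimes V^*$.

Since $a$ is not deep, $V$ is a quotient of the $\g$-module $U$. So the projection $D\wedge U\to D\otimes V$ commutes with $\nabla$. The projections of $K_0$ and $K_-$ are
$$\psi_Y(q)=K_0(Y,q),\qquad A_Yq=K_-(Y,q).$$
The first Bianchi identity gives
\begin{equation}\label{psi}
g(\partial\psi_Y(q,q'),v)=-R(Y,v,q,q').
\end{equation}
Hence $\partial\psi_Y\in\C_a\otimes V^*$, and the same holds for the covariant derivatives of $\psi$. The $\f$-part of \eqref{BK} on $(v,Y,q)$ is
$$(\nabla_v\psi)_Y(q)+[q,K_+(v,Y)]+[v,A_Yq]=0 .$$
The middle term is $\partial$-closed as a function of $q$. By Lemma \ref{lem Gr}, $A=\lambda\otimes\id$ for a section $\lambda$ of $D$. The $V^*$-part of \eqref{BK} on $(Y,q,q')$ now becomes
$$\partial\psi_Y(q,q')=g(w,q')q-g(w,q)q',\qquad\text{where }g(w,q)=(\nabla_q\lambda)(Y),\ w\in V.$$
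So $w\wedge V\subset\C_a$. The vectors with this property form a submodule of $V$, which is zero because $\C_a\neq\wedge^2V$. Therefore $\partial\psi_Y=0$, and \eqref{psi} completes the proof.
\end{proof}

\begin{lem}
$S=0$.
\end{lem}

\begin{proof}
Since $\rho$ is closed,
$$(\nabla_X\rho)(q,q')=(\nabla_q\rho)(X,q')-(\nabla_{q'}\rho)(X,q)$$
for $q\in V_{-a}$ and $q'\in V_{-b}$. The tensor $\nabla\rho$ takes values in $\n$, so the right-hand side vanishes for $X\in U^\perp$. By \eqref{S}, $S(U^\perp)=0$.

An Einstein metric has $\dv R=0$. The $\q$-components of this equation and of the second Bianchi identity are
$$\sum_i(\nabla_{e_i}\Theta)(e^i,X)=\sum_iR^0(e^i,X)\cdot S(e_i),\qquad d^\nabla\Theta=R^0\wedge S .$$
Let $u_j$ be a basis of $U$ and $u^j$ the dual basis of $\bigoplus_{V_x\subset U}V_{-x}$. By Lemma \ref{lem Theta}, $\Theta$ and its derivatives vanish when one argument lies in $U^\perp\supset U$. Hence the left-hand side of the first equation is $\sum_jd^\nabla\Theta(u_j,u^j,X)$. Comparing the two equations, we get
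$$\sum_jR^0(u_j,u^j)\cdot S(X)=2\sum_jR^0(u_j,X)\cdot S(u^j).$$
By Lemma \ref{lem R}(c), $\sum_jR^0(u_j,u^j)=\Lambda\sum_{V_x\subset U}J_x$, which acts on $\q$ as $2\Lambda$. Only $R^a$ and $R^b$ act on $\q$. By Lemma \ref{lem R}(b), for $V_x\subset U$ we have $R^a(V_x,\cdot)=0$ unless $x=a$, and similarly for $b$. Thus
\begin{equation}\label{eig}
\Lambda S(X)=\sum_jR^a(v_j,X)\cdot S(q_j),
\end{equation}
with the analogous sum for $b$ added in case I. It is therefore enough to show that $S$ vanishes on $V_{-a}$ and $V_{-b}$. For $X=q\in V_{-a}$, equation \eqref{eig} becomes $\Lambda S(q)=\sum_j[q,v_j]\cdot S(q_j)$.

In case I fix $q'\in V_{-b}$ and put $\varphi(q)=S(q)q'\in V_a$. The equation says $\sigma\varphi=\Lambda\varphi$. By \eqref{box}, (K1) and (K2), $\varphi=0$. The same argument applies to $b$.

In cases II and III regard $S|_{V^*}$ as an element $\varphi\in\q\otimes V$. The equation says $(\sigma_{13}+\sigma_{23})\varphi=\Lambda\varphi$. By \eqref{box} and (K1), $\partial\varphi=0$. Also $\partial^*\varphi=0$, since $V$ is abelian. By (K3), $\varphi\in(\K_a\cap\q)\otimes V=0$.
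\end{proof}

This proves the implication. \qed

\section{Construction of metrics}\label{sec con}

{\bf Proof of Theorem \ref{th main}, (iii)$\Rightarrow$(ii).}
We construct a germ of a holomorphic metric at $0\in\Co^{p+q}$. The coordinates come in groups $y_x$, $x\in I$, and the $dy_x$ span $V_x$ at the origin. Choices for conjugate blocks are always conjugate, and choices for a self-conjugate block are real. The metric will equal the given scalar product at $0$. It then restricts to a real-analytic metric of signature $(p,q)$ on the real slice, whose holonomy algebra is the real form of the complex one. We write $\Box=\nabla^i\nabla_i$.

Let $\W$ be the set of non-deep isotropic indices $a$ such that either $a\prec-a$, or $a$ is projective and minimal while $-a$ is not minimal. We add the relations $a\prec-a$, $a\in\W$, to the order. This changes neither the minimal indices, nor the deep ones, nor the covering relations $x\lessdot y$ with $x\ne-y$. Put
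$$\hat\g=\g_0\ltimes\hat\n,\qquad\hat\n=\sum_{x\prec y}V_x\wedge V_{-y}=\n+\sum_{a\in\W}\wedge^2V_a .$$

\subsection{The models}
Let $a$ be isotropic. Let $\mathcal G\to N$ be a torsion-free normal Cartan geometry of type $(\k,\f\oplus V)$ \cite[Section 4.1]{CS}, and let $F$ be the structure group with Lie algebra $\f$. On $\mathcal G/F$ the Cartan connection is locally $\theta_-+\omega_0+\theta_+$. Its curvature $K_0+K_+$ takes values in $\wedge^2V\otimes(\f\oplus V)$. Let $\C(N)\subset\wedge^2V$ be the smallest submodule such that it takes values in $\C(N)\otimes\k$. The metric $h=2g(\theta_+,\theta_-)$ is Einstein \cite[Theorem 3.5]{CM}.

\begin{lem}\label{lem model}
In the coframe $\theta_\pm$, the Levi-Civita connection form of $h$ is $\omega_0+\gamma$, where $\gamma(X)=g(K_+(\cdot,\cdot),\theta_-X)\in\wedge^2V$. The values of $\gamma$ generate $\C(N)$. Moreover, $\rho_a=\Lambda J_a$ and $\Ric=\Lambda h$.
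\end{lem}

\begin{proof}
The Bianchi identity and normality give $\tr_VK_0=0$. So the trace of the curvature $K_0-[\theta_+\wedge\theta_-]$ of $\omega_0$ is $\Lambda g(\theta_+\wedge\theta_-)$. This form is closed, hence the cyclic sum of $g(K_+(q,q'),q'')$ vanishes. This says that $\omega_0+\gamma$ is torsion-free. The formula for $\rho_a$ follows, and it determines the Einstein constant as in Lemma \ref{lem R}(c). Finally, moving along a fibre of $\mathcal G\to N$ by $\exp v$ replaces $K_+$ by $K_+-[v,K_0]$. So the values of $K_+$ alone generate $\C(N)$.
\end{proof}

For the flat geometry we get the symmetric metric
\begin{equation}\label{flat}
h=2\,du^idv_i+Q,\qquad Q=Q_{ij}(v)du^idu^j=g([v,[v,du]],du).
\end{equation}
In Harish-Chandra coordinates $z,z'$ the same metric is $2\,\partial_z\partial_{z'}\Phi_0\,dz\,dz'$. Here the matrix $\partial_z\partial_{z'}\Phi_0$ is the inverse Bergman operator, which lies in $F$, and its determinant is $e^{-\Lambda\Phi_0}$ \cite{Loos}. The function $\Phi_0$ is invariant under $(z,z')\mapsto(sz,s^{-1}z')$.

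Suppose that $a$ is not projective and $0\neq\C_a\subset\K_a$. Then there is a geometry with $\C(N)=\C_a$ which has a non-zero infinitesimal automorphism and the required real structure. There are two possibilities.
\begin{itemize}
\item $\f=\Co\oplus\so(m)$ and $\C_a=\wedge^2V$. Take the conformal class of the product of a surface of non-constant curvature and a flat space, in the appropriate signature. It is not conformally flat, and for $m=4$ both halves of its Weyl tensor are non-zero.
\item $V=\Co^m\otimes\Co^2$ with $m\ge2$, and $\C_a=\odot^2\Co^m\otimes\wedge^2\Co^2$. If the block is self-conjugate, the real form is $\Real^m\otimes\Real^2$ or $\mathbb H^{m/2}$. Take the product of a flat space and a non-flat Gibbons--Hawking metric \cite{GH}, which is split, definite or complex according to the real form. Its Levi-Civita connection is a Ricci-flat $F$-connection with curvature in $\C_a\otimes\f$. Hence $\C(N)=\C_a$.
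\end{itemize}

\subsection{The blocks}
To each block we assign a symmetric tensor $\tau$. It involves the coordinates of the block and possibly the coordinates $y_p$ for some other indices $p$, called the \emph{parameters} of the block. Let $h$ be the restriction of $\tau$ to the coordinates of the block. Put
$$\Gamma(\tau)_{w,yz}=\tfrac12(\partial_y\tau_{wz}+\partial_z\tau_{wy}-\partial_w\tau_{yz}),\qquad\hat\tau=\tau+2\sum_pdy_p\,d\tilde y_p,$$
where the $\tilde y_p$ are auxiliary coordinates. In such formulas an index in $I$ stands for any coordinate of its group. A linear function of some groups of coordinates is called \emph{generic} if it depends on each of these groups.

\smallskip
{\bf Type 0: $x=-x$.} Here $\tau$ is a symmetric metric with holonomy algebra $\f_x$ and $\Ric=\Lambda\tau$.

\smallskip
{\bf Type D: a block $\{\pm c\}$ with $c$ deep.} Here $\tau$ is the metric \eqref{flat} with $u=y_c$ and $v=y_{-c}$. We denote its term $Q$ by $Q_c$.

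\smallskip
{\bf Type P: $a$ and $-a$ are incomparable.} Let $A$ and $B$ be the sets of non-deep indices below $a$ and below $-a$ respectively. They are disjoint. If both are empty, or if one of $\pm a$ is minimal, there are no parameters and we put $\phi=0$. Otherwise we proceed as follows. If one of the sets is empty, say $A$, replace it by the set of minimal indices below $a$; these are deep, so $A$ and $B$ remain disjoint. Choose generic linear functions $\ell(y_A)$ and $\ell'(y_B)$, with $\ell'=\bar\ell$ if $\bar a=-a$, and put $\phi=\ell^2\ell'^2$.

With $z=y_a$, $z'=y_{-a}$ and $m=\dim V_a$, let
$$\Phi=\Phi_0(e^{\phi/2}z,e^{\phi/2}z')-\frac m\Lambda\phi,\qquad
\tau=2\sum_{x\in A\cup\{a\}}\ \sum_{w\in B\cup\{-a\}}\partial_x\partial_w\Phi\,dy_x\,dy_w .$$
The matrix $\partial_z\partial_{z'}\Phi$ lies in $F$ and has determinant $e^{-\Lambda\Phi}$. The metric $\hat\tau$ is K\"ahlerian with potential $\Phi+\sum y_p\tilde y_p$, and the determinant of its mixed Hessian is $\pm e^{-\Lambda\Phi}$. Hence $\Ric(\hat\tau)=\Lambda\tau$.

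\smallskip
{\bf Type W: $a\in\W$ is projective.} The parameters are the non-deep indices $w\prec-a$, $w\ne a$. Let $\ell$ be a generic linear function of them, and put $u=y_a$, $v=y_{-a}$. For $m=\dim V_a=1$ let $\tau=2\,du\,dv+(\Lambda v^2+\ell)du^2$. For $m\ge2$ let
$$\tau=2\,du^idv_i+\frac{2\Lambda}{m+1}(v_idu^i)^2+\Big(\frac{4(m+1)}{(m-1)\Lambda}\,\epsilon u^1-2v_1\big(\ell+\epsilon(u^1)^2\big)\Big)(du^2)^2,$$
where $\epsilon=1$ if $\C_a\neq0$ and $\epsilon=0$ otherwise.

For fixed $\ell$ this is the metric of Lemma \ref{lem model} for the projective structure whose only non-zero Christoffel symbol is $\Gamma^1_{22}=\ell+\epsilon(u^1)^2$; see \cite{CGGV,DM}. That structure is flat for $\epsilon=0$ and has non-zero Cotton tensor for $\epsilon=1$. The tensor $\dot h=\partial h/\partial\ell$ has zero trace, zero square and zero divergence. The difference $\Ric(\hat\tau)-\Ric(h)$ is made up of $\dv\dot h$, $\tr\dot h^2$ and derivatives of $\tr\dot h$. Hence $\Ric(\hat\tau)=\Lambda\tau$.

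\smallskip
{\bf Type V: $a\in\W$ is not projective.} If $\C_a\subset\K_a$, take a geometry with $\C(N)=\C_a$ and an infinitesimal automorphism, as above. Otherwise take the flat geometry; by (B), $a$ is then not minimal and $\C_a=\wedge^2V$. Let $h$ be the metric of Lemma \ref{lem model}, in coordinates with $y_a$ pulled back from $N$. If $a$ is minimal, put $\tau=h$.

Let $a$ be non-minimal. The parameters are the non-deep indices $w\prec-a$, $w\ne a$, and the minimal indices $c\prec a$. The latter are deep. Let $t$ be a non-zero linear function of the $y_c$. We will put
$$\tau=h+2\,dt\,\eta$$
for a 1-form $\eta$ in the variables $y_{\pm a},y_w$, constructed as follows.

An infinitesimal automorphism of the geometry gives a Killing field $\xi=\xi_++\xi_-$ of $h$ with $\nabla\xi\in\f\oplus\C(N)$. Put $\mu=\Lambda^{-1}\tr_V\nabla\xi$. From $\nabla_X\nabla\xi=R(X,\xi)$ and Lemma \ref{lem model} we get
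$$d\mu=\xi_--\xi_+,\qquad\Box\mu=-2\dv\xi_+=-2\Lambda\mu .$$
In particular $\mu\not\equiv0$ if $\xi\ne0$. We now work in the product metric $h+2\sum dy_wd\tilde y_w$. Let $f(y_a,y_w)$ satisfy $\xi f=0$ and $\nabla_{\grad f}\xi=0$, and put $\eta(\xi,f)=f\xi+\mu\,df$. We have $\Box f=0$ and $\nabla_{\grad\mu}df=\nabla_\xi df=0$. So $f\xi$ and $\mu\,df$ are both eigenforms of the Hodge Laplacian with eigenvalue $2\Lambda$, and $\eta=\eta(\xi,f)$ satisfies
\begin{equation}\label{eta}
d\eta=f\,d\xi+2\,df\wedge\xi_+,\qquad\delta\eta=0,\qquad\delta d\eta=2\Lambda\eta .
\end{equation}

Let $\eta_1=\eta(\xi,\ell^2)$, where $\xi\ne0$ and $\ell$ is a generic linear function of the $y_w$. If $N$ is curved, put $\eta=\eta_1$.

If $N$ is flat, put $\eta=\eta_1+\eta_2$, with $\eta_2$ defined as follows. Since $a$ is not projective, $V$ contains root vectors $\zeta,\zeta'$ for two strongly orthogonal roots. Let $Y\in V^*$ be the root vector opposite to $\zeta'$. For the translation $\xi'$ of \eqref{flat} by $Y$ we have $\nabla\xi'=-[v,Y]$ and $\xi'_+=\frac12[v,[v,Y]]$. Since $[\zeta,Y]=0$, the function $f=g(\zeta,u)^2$ satisfies both conditions above. Put $\eta_2=\eta(\xi',f)$. At $v=\zeta'$ the form $df\wedge\xi'_+$ is a multiple of $\zeta\wedge\zeta'$, and this element generates $\wedge^2V$. For a self-conjugate block we replace $\eta_2$ by the real part of a generic complex multiple of it. This keeps the linear equations \eqref{eta} and the generating property.

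The Kaluza--Klein formula for a parallel isotropic Killing field and \eqref{eta} give
\begin{equation}\label{KK}
\Ric(\hat\tau)=\Lambda h+dt\,\delta d\eta+\varepsilon\,dt^2=\Lambda\tau+\varepsilon\,dt^2,
\end{equation}
where $\varepsilon$, a constant multiple of $|d\eta|^2$, is a function of $y_{\pm a}$ and the $y_w$.

\smallskip
We record the properties common to the blocks. If a block $\{\pm a\}$ has parameters, then neither $a$ nor $-a$ is deep. Each parameter lies below $a$ or $-a$, and is either non-deep or minimal. Consequently an index $x=-x$ is never a parameter, and neither is $-b$ when $b\prec-b$. In addition:
\begin{itemize}
\item[(P1)] $\tau_{yz}=0$ unless $y\preceq a$ and $z\preceq-a$, and $\Gamma(\tau)_{w,yz}=0$ unless $w\preceq a$ and $y,z\preceq-a$, in both cases up to replacing $a$ by $-a$.
\item[(P2)] For types other than 0, $h^{yz}\Gamma(\tau)_{w,yz}=\tau(Z_\tau,\partial_w)$ for all $w$. Here $Z_\tau=0$ for type P, and $Z_\tau$ is a combination of the $\partial/\partial y_{-a}$ when $a\prec-a$.
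\end{itemize}
For type P both follow from the existence of the potential. For types D and W they follow from the Walker form of $\tau$. For type V they hold for $h$, because $V$ is parallel and isotropic. For the term $dt\,\eta$, (P1) follows from the formula for $d\eta$ in \eqref{eta}, and (P2) follows from $\delta\eta=0$.

\subsection{Superposition}
Let $g_1$ be the sum of all the tensors $\tau$. Call a tensor $H$ \emph{deep} if it is a sum of terms $H_{cc'}dy_cdy_{c'}$, where $c,c'$ are deep, $c\prec-c'$, and $H_{cc'}$ depends only on the $y_x$ with $x\prec-c$ and $x\prec-c'$. All further terms that we add will be deep and will vanish at $0$. Let $\V_x$ be the span of the $dy_z$ with $z\preceq x$.

\begin{lem}\label{lem par}
Let $g=g_1+H$, where $H$ is deep and $H(0)=0$. Then every $\V_x$ is parallel. The connection induced on the subquotient spanned by $dy_x$ is determined by the tensor $\tau$ of the block of $x$. For $a\in\W$ the same holds for the subquotient $W_a$ spanned by $dy_a$ and $dy_{-a}$. The holonomy algebra of $g$ is contained in $\hat\g$ and projects onto $\g_0$.
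\end{lem}

\begin{proof}
By (P1) and the definition of a deep tensor, $g_{yz}=0$ unless $y\preceq-z$, and $\Gamma_{w,yz}=0$ unless $y,z\preceq-w$. So $g$ is block triangular, $g^{xw}=0$ unless $-w\preceq x$, and $\Gamma^x_{yz}=0$ unless $y,z\preceq x$. This proves the first claim.

The induced connections involve only the entries $g_{wz}$ and $\Gamma_{w,yz}$ with $w=-z$, or with $w,z\in\{\pm a\}$ for $a\in\W$. By (P1), only the block of $z$ contributes to them. The connection on the subquotient spanned by $dy_x$ is $\f_x$-valued by construction; for type V see also \eqref{nablat} below. So the holonomy algebra lies in $\hat\g$. On two vectors tangent to the block of $x$, its curvature is that of $h$, and these values span $\f_x$. On such vectors the curvatures of the other subquotients vanish, since by Lemma \ref{lem R}(b) they require both $x\preceq z$ and $-x\preceq-z$ for a block $\{\pm z\}$. Hence the projection to $\g_0$ is onto.
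\end{proof}

We will use two general facts. First, if a parallel distribution is spanned by the differentials of some coordinates, then the inner products of these differentials and the Laplacians of these coordinates depend only on those coordinates. Indeed, the Hessians lie in the symmetric square of the distribution, and $d\Box y=\Box dy-\Ric(dy)$. Second,
\begin{equation}\label{Ric}
\Ric_{yz}=g^{xw}\partial_x\Gamma_{w,yz}-Z^w\Gamma_{w,yz}-\tfrac12\partial_y\partial_z\log\det g-\Gamma^x_{yw}\Gamma^w_{zx},
\end{equation}
where $g(Z,\partial_w)=g^{yz}\Gamma_{w,yz}$, that is, $Z^w=-\Box y^w$.

For $H=H_{ij}dy_c^idy_c^j$ put $\Q(H)=\frac12H_{kl}\,\partial_{v_k}\partial_{v_l}Q_c$, where $v=y_{-c}$. Extend $\Q$ by zero to the terms $dy_cdy_{c'}$ with $c\ne c'$. This linear map has constant coefficients.

\begin{lem}\label{lem sum}
The tensor $\mathcal E=\Ric(g_1)-\Lambda g_1$ is deep. It involves $dy_c$ only for minimal $c$, and it does not depend on the coordinates of the blocks of non-minimal deep indices.
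\end{lem}

\begin{proof}
The blocks of type 0 and the blocks of non-minimal deep indices split off as Einstein factors, so we omit them. We compare \eqref{Ric} for $g_1$ with the sum of the same expressions for the metrics $\hat\tau$.

The last two terms are additive. Indeed, by triangularity they involve only the matrices $g_{x,-x}$ and the induced connections of Lemma \ref{lem par}.

Consider a block $\{\pm a\}$ with no deep index, and let $y,z$ be indices of the block or its parameters. If $g^{yz}\neq0$, then $-y\preceq z$. Since neither $a$ nor $-a$ is deep, this forces $y,z\in\{\pm a\}$, and then $g^{yz}=h^{yz}$. So on the differentials occurring in $\tau$, the inverse of $g_1$ agrees with the inverse of $\hat\tau$.

For a block of type D the only difference is that $g^{-1}(dy_{-c},dy_{-c})=-Q_c+N_c$ for some matrix $N_c$. This matrix does not depend on $y_{-c}$, because $g_1$ has coefficients independent of $y_{-c}$ in the coframe obtained by replacing $dy_{-c}$ with $dy_{-c}+\frac12Q_c\,dy_c$. As $\V_{-c}$ is parallel, $N_c$ depends only on the $y_x$ with $x\prec-c$. Thus the first term of \eqref{Ric} is additive up to $-\sum_c\Q(N_c)$.

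The matrices $N_c$ do not affect $g^{yz}\Gamma_{w,yz}$, since $\Gamma_{w,yz}=0$ when $y=z=-c$. When $a\prec-a$, the coordinates $y_{-a}$ occur only in their own block. So (P2) gives $Z=\sum Z_\tau$, and the second term of \eqref{Ric} is additive. Therefore
$$\mathcal E=\sum\varepsilon\,dt^2-\sum_c\Q(N_c),$$
where the first sum is over the blocks of type V; see \eqref{KK}. Each summand has the required form.
\end{proof}

\begin{lem}\label{lem lin}
Let $g$ be as in Lemma \ref{lem par}, and let $C$ be a set of deep indices. Suppose that the coordinates $v=(y_{-c})_{c\in C}$ occur in $g$ only through their blocks of type D. Let $H'=H'_{ij}du^idu^j$, with $u=(y_c)_{c\in C}$, be a deep tensor independent of $v$. Then
$$\Ric(g+H')-\Lambda(g+H')=\Ric(g)-\Lambda g-\mathcal LH',$$
where $\mathcal LH'=\frac12(\Box H'_{ij})du^idu^j+\Lambda H'-\Q(H')$ and $\Box$ refers to $g$.
\end{lem}

\begin{proof}
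We have $\grad u^i=\partial_{v_i}$. So the inverse metric changes by $-H'_{kl}\partial_{v_k}\partial_{v_l}$, and $Z$ does not change. The last two terms of \eqref{Ric} are unchanged, by Lemma \ref{lem par}. The first term changes by $-\frac12g^{xw}\partial_x\partial_wH'+\Q(H')$. The second changes by $\frac12Z^w\partial_wH'$.
\end{proof}

We now remove the error $\mathcal E$. Let $\mathcal E_{cc'}\neq0$, and consider the indices $x$ with $x\prec-c$ and $x\prec-c'$, omitting the blocks of non-minimal deep indices. The operator $\Box$ of $g_1$ preserves the functions of these $y_x$.

Among these indices there is a whole block. For $c\ne c'$ it is a block of type V. For $c=c'$, take $x$ with $c\prec\pm x$; if one of $\pm x$ is deep, pass to a block above it, and repeat until neither index is deep. Hence the symbol of $\Box$ on these functions is non-zero at $0$. The Cauchy--Kovalevskaya theorem, with zero Cauchy data, solves the $(c,c')$-component of $\mathcal LH=\mathcal E$.

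Adding the components and taking the real part, we obtain a deep tensor $H$. It does not depend on $y_{-c}$ for any deep $c$. By Lemma \ref{lem lin}, the metric $g_1+H$ satisfies $\Ric=\Lambda g$.

\subsection{The holonomy algebra}
For deep $c$ let $U_c$ be the sum of the $V_x$ with $x\prec-c$. We first enlarge the holonomy algebra until it contains every $V_c\wedge U_c$. We treat the pairs $C=\{c,\bar c\}$ one after another, larger indices first. A term added for an earlier index $c'$ could depend on $y_{-c}$ only if $c'\prec c$, which the ordering excludes. So Lemma \ref{lem lin} applies at each stage.

The space $U_c$ contains a whole block. Hence it is not isotropic, and it is spanned by isotropic vectors. Suppose that the current holonomy algebra does not contain $V_c\wedge U_c$. Then it does not contain $\vartheta\wedge d\ell$ for some $\vartheta\in V_c$ and some linear function $\ell$ with $d\ell\in U_c$ isotropic at $0$.

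The polynomial $\ell^r$ is annihilated by the principal part of $\Box$ frozen at $0$. So the Cauchy--Kovalevskaya theorem gives a deep solution
$$H'=\ell^r\vartheta^2+O(|y|^{r+1})$$
of $\mathcal LH'=0$ involving only $dy_c$. Add $sH'+\overline{sH'}$, $s\in\Co$, to the metric. It remains Einstein. The derivatives $\nabla^jR(0)$ with $j<r-2$ do not change, while $\nabla^{r-2}R(0)$ changes by a non-zero constant times
$$s\,(d\ell)^{\otimes(r-2)}\otimes(\vartheta\wedge d\ell)\otimes(\vartheta\wedge d\ell)+\text{conjugate}.$$
The holonomy algebra of an analytic germ is spanned by the values of the $\nabla^jR(0)$. So for large $r$ the new algebra contains the old one, and for $s=1$ or $s=i$ it is strictly larger. After finitely many steps we reach an Einstein metric $g=g_1+H$, with $H$ deep, whose holonomy algebra $\h$ contains the ideal $\sum_cV_c\wedge U_c$ of $\hat\g$.

Apply Lemma \ref{lem conj} with $J$ acting on $\Real^{m_i}$ as $k+1-i$. By Lemma \ref{lem par}, $\h$ is conjugate under the real group $\exp\hat\n$ to $\g_0\ltimes\n'$, where $\n'\subset\hat\n$ contains the above ideal. By \eqref{n} and the bracket relations, the next lemma gives $\n'=\n$.

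\begin{lem}
\begin{itemize}
\item[(a)] $\n'\cap\wedge^2V_a=\C_a$ for every $a\in\W$.
\item[(b)] If $a\neq w$ are not deep and $w\lessdot-a$, then $V_a\wedge V_w\subset\n'$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We compute the connection on $W_a$ in the coframe $\theta_\pm$. Along the block it is $\omega_0+\gamma$. For type W we have $\theta_-=du$ and $\theta_+=dv+\frac12\tau_{uu}du$, and this coframe is parallel in the directions of the parameters. For type V it is parallel along the $y_w$. Along $\partial_t$, each summand $\eta(\xi,f)$ of $\eta$ contributes
\begin{equation}\label{nablat}
\tfrac12d\eta(\xi,f)|_{W_a}=f\,\nabla\xi+d'f\wedge\xi_+,
\end{equation}
where $d'$ is the differential in $y_a$.

In all cases the connection form is the sum of an $\f$-valued form and a $\wedge^2V$-valued form $\gamma'$ whose values generate $\C_a$. So the holonomy algebra of $W_a$ lies in $\f\ltimes\C_a$. Conversely, $\rho_a$ is a section of the holonomy algebra bundle and induces $\Lambda J_a$ on $W_a$. Its covariant derivative $-2\Lambda\gamma'$ therefore takes values in the holonomy algebra of $W_a$. This proves (a).

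(b) By (A), one of $a,w$ is projective or non-minimal. The statement is symmetric in $a$ and $w$, so let it be $a$. We cannot have $-a\prec a$, since $w$ is not deep. So the block of $a$ is of type W, of type V with $a$ non-minimal, or of type P with neither index minimal. In each case $w$ is one of its parameters.

Suppose that $V_a\wedge V_w\not\subset\n'$, and let $\preceq'$ be the order defined by $\g_0\ltimes\n'$. The invariant subspace $\sum_{x\preceq'\pm a}V_x$ does not contain $V_w$. It defines a parallel distribution $\D$, which contains the image of $\rho_a$ by Lemma \ref{lem R}(b).

Let $\D_1$ be spanned by the $dy_x$ such that $x\ne\pm a$ and $x$ is below $a$ or $-a$. Let $\D_2$ be spanned by the same differentials except $dy_w$. The index $w$ is maximal among these $x$, so both distributions are parallel and their values at $0$ are $\hat\g$-invariant. Hence $\D\cap\D_1\subset\D_2$. We now contradict this inclusion. By Lemma \ref{lem par}, $\rho_a$ can be computed from $\tau$ alone.

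For type P, at the points where $z=z'=0$, the form $\rho_a$ is a non-zero multiple of
$$e^\phi dz\wedge dz'-\frac{4m}{\Lambda}\,\ell\ell'\,d\ell\wedge d\ell'.$$
Where $\ell\ell'\neq0$ its image contains $d\ell'$, which lies in $\D_1$ but not in $\D_2$.

For type V, \eqref{nablat} gives
$$\rho_a=\Lambda\big(g(\theta_+\wedge\theta_-)+d(\ell^2\mu+\nu)\wedge dt\big),$$
where $\nu$ comes from $\eta_2$ and does not depend on the $y_w$. Where $\ell\mu\ne0$ the image of this form contains $d\ell$, which lies in $\D_1$ but not in $\D_2$.

For type W we have $\rho_a=\Lambda\,dv_i\wedge du^i$. So $\D$ contains $du$, $dv$ and their covariant derivatives. Take $j=2$ if $m\geq2$ and $j=1$ if $m=1$. After subtracting its $du$- and $dv$-components, $\nabla_{\partial/\partial u^j}dv_j$ lies in $\D\cap\D_1$. Its $dy_w$-component is $-\frac12\partial_w\tau_{u^ju^j}$, which is not identically zero.
\end{proof}

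Thus the holonomy algebra of $g$ is conjugate to $\g$. Theorem \ref{th main} is proved. \qed

\section{Manifolds of small index and examples}

Following \cite{Gal}, call $\g$ a \emph{Berger algebra of Einstein type} if it is spanned by the values of its algebraic curvature tensors with $\Ric=g$.

Every triangular algebra has this property. The curvature tensor of the product of the symmetric models is Einstein, and its values span $\g_0$. Each irreducible summand of $\n$ is spanned by elements $X\wedge Y$ with $X,Y$ spanning an isotropic plane. The tensors $(X\wedge Y)\otimes(X\wedge Y)$ are Ricci-flat algebraic curvature tensors, and adding them to the first tensor gives the rest of $\g$.

\begin{corol}
If $\min(p,q)\le5$, then every triangular subalgebra of $\so(p,q)$ is the holonomy algebra of an Einstein not Ricci-flat manifold. In signature $(6,6)$ there are weakly irreducible Berger algebras of Einstein type which are not holonomy algebras of such manifolds.
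\end{corol}

\begin{proof}
An index with $\bar a=-a$ is maximal if it is minimal, and it cannot satisfy $a\prec-a$. So the indices violating (A) or (B) come from the spaces $\Real^{m_i}$ and their duals. If (A) fails, then $\dim V_a+\dim V_b\geq6$. If (B) fails, then $\dim V_a\ge6$ by Table \ref{tab}. In both cases $\min(p,q)\ge\sum m_i\ge6$.

In signature $(6,6)$ consider the weakly irreducible algebras
$$(\co(3)\oplus\co(3))\ltimes(\Real^3\otimes\Real^3),\qquad\gl(3,\Real)\ltimes\wedge^2(\odot^2\Real^3),$$
where $\co(3)=\Real\oplus\so(3)$. The first violates (A) and the second violates (B).
\end{proof}

The first of these algebras is the algebra of block upper triangular matrices in $\gl(6,\Real)\subset\so(6,6)$ with two diagonal blocks $\co(3)$. The analogous subalgebra of $\gl(9,\Real)$ with three diagonal blocks satisfies (A) and (B), so it does occur. Hence realizability does not pass to subquotients, and the theorem cannot be reduced to pairs of blocks.

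Next let $V$ be an absolutely irreducible real module of some $\f_i$, and let $\g=\f_i\ltimes\C$ with $\C\subset\wedge^2V$. By Theorem \ref{th main}, $\g$ occurs exactly when $\C\otimes\Co\subset\K_a$, and then it is realized by one of the metrics of \cite{CM}. In particular the para-quaternionic-K\"ahlerian algebra
$$(\gl(n,\Real)\oplus\sl(2,\Real))\ltimes(\odot^2\Real^n\otimes\wedge^2\Real^2)$$
of \cite[Section 9]{Gal} occurs for all $n$, and so does its quaternionic analogue from \cite{Bez}. For $n\ge3$, replacing the ideal by the other summand of $\wedge^2\Real^{2n}$, or by the whole of $\wedge^2\Real^{2n}$, gives algebras which do not occur.

\section{Final remarks}

Theorem \ref{th main} shows that the smooth and the real-analytic classifications coincide, and that neither depends on the sign of $\Lambda$.

Our metrics are local. We do not determine which of the algebras are realized by complete or compact manifolds. The Ricci-flat case also lies outside the method, since both the obstructions and the constructions use that $\rho_a$ has the non-zero component $\Lambda J_a$.

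\end{document}
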